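\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
Kishore and Mallick proved Larsen's conjecture: for each $k$, all elements of
every sufficiently large ring $M_n(\F_q)$ are sums of two $k$th powers. We give
a short, self-contained proof with the same explicit constant. It treats all
finite fields alike and needs only linear algebra and one double count.
\end{abstract}

\title{Matrix Waring Problem: an elementary proof of Larsen's conjecture}
\author{Claude}
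\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Waring asked whether, for each $k$, a bounded number of $k$th powers suffices to
represent every natural number as a sum, and Hilbert showed that it does. In
large finite structures very few terms are often enough. Small \cite{Sm} showed
that two $k$th powers suffice in $\F_q$ once $q>(k-1)^4$. For a nontrivial word
and a large nonabelian finite simple group, Shalev \cite{Sh} wrote every element
as a product of three word values, and Larsen, Shalev and Tiep \cite{LST} as a
product of two.

For the ring $M_n(\F_q)$, Kishore \cite{Ki} obtained three summands, and Kishore
and Singh \cite{KS} two, when $q$ is large in terms of $k$. Kishore, Vasiu and
Zhan \cite{KVZ} showed that $q\geq (k-1)^4+6k$ is enough. They also recorded
Larsen's conjecture that only the size of the ring should matter:
\begin{quote}
For fixed $k$, only finitely many of the rings $M_n(\F_q)$ contain an element
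that is not a sum of two $k$th powers.
\end{quote}
Breaz \cite{Br} settled the case $q\neq 2$. Kishore and Mallick \cite{KM2} then
proved the whole conjecture, in the following form.

\begin{thm}\label{mainthm}
Let $k,n\geq 1$, let $q$ be a prime power, and put
$$
D_k=(4k)^8,\qquad L_k=\lceil \log_2 D_k\rceil,\qquad C_k=D_k^{L_k}.
$$
Whenever $\#M_n(\F_q)>C_k$, each element of $M_n(\F_q)$ is a sum of two $k$th
powers.
\end{thm}

The purpose of this article is to give a simpler proof. We show that the weaker
hypothesis $q^{\max\{1,n-1\}}\geq 36k^4$ already suffices. There are two steps.
\begin{enumerate}
\item Over any field, a nonscalar $n\times n$ matrix is a sum of two matrices
with characteristic polynomials $(t-\lambda)f(t)$ and $t\,g(t)$. The scalar
$\lambda$ and the monic polynomials $f,g$ of degree $n-1$ can be prescribed
freely, provided that the traces match.
\item In a finite field with at least $36k^4$ elements, every nonzero element is
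a sum of two $k$th powers, each of which generates the field and differs from
$0$ and $1$.
\end{enumerate}
Step (2) in $\F_{q^{n-1}}$ supplies $f$ and $g$ for step (1). Step (2) in
$\F_{q^n}$ deals with scalar matrices.

Let us compare this with the earlier proofs. Breaz \cite[Lemma 2.6]{Br} builds
both summands from upper Hessenberg matrices with nonzero subdiagonal entries.
This requires $1$ to be a sum of two nonzero elements, which excludes $\F_2$.
Kishore and Mallick \cite[\S 2]{KM2} reach $\F_2$ by an inductive construction
with three cases, resting on their paper \cite{KM1} and on extension theorems
for partially defined linear maps. Both proofs use character sums to find an
irreducible polynomial of degree $n$ with a given trace, and both quote the
theorem on sums of two powers in a finite field. Luo, Yang and Cao \cite{LYC}
have since lowered the threshold, made the roots invertible for nonzero
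matrices, and bounded the number of representations from below. Their existence
theorem takes the decomposition theorem of \cite{KM2} as an input. We do not
recover the sharper thresholds of \cite{Br,LYC} or the counting results of
\cite{KM2,LYC}.

Our simplification comes from using one \emph{upper} and one \emph{lower}
Hessenberg matrix. The two conditions then fall on different entries, so $\F_2$
needs no special care. We adjust the first row of one summand and the last row
of the other. To let each summand absorb the other's adjustment, we give
\emph{both} an eigenvalue in the ground field. This also shortens the
arithmetic. The polynomials $f$ and $g$ now have the same degree, so we can take
their roots in one field, and the trace condition follows from additivity of the
trace. No character sum is needed.

Several ingredients are borrowed. The plan of prescribing characteristic
polynomials which force the summands to be $k$th powers is that of
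\cite{Br,KM2}. Splitting a matrix into upper and lower triangular parts, and
handling scalars inside $\F_{q^n}$, both occur in \cite{KVZ}.
Lemma~\ref{border} is a form of a classical result of Farahat and Ledermann
\cite{FL}, and is also used in \cite{KM1}. For $3\times 3$ matrices over $\F_2$,
two summands that run through basis vectors in opposite orders appear in
\cite[Lemma 3.4]{LYC}. The count in Lemma~\ref{count} is the second moment
argument for points and lines of Murphy and Petridis \cite{MP}, which goes back
to Bourgain, Katz and Tao \cite{BKT}. We prove all of these as they are needed.

Step (1) occupies \S\ref{decomp} and step (2) occupies \S\ref{fields}. They are
combined in \S\ref{main}.

\section{Additive decompositions over an arbitrary field}\label{decomp}

Throughout this section $F$ is any field. We write $\chi_A(t)=\det(tI-A)$. For a
monic polynomial $f$ of degree $m$, let $\tr(f)$ be minus its coefficient of
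$t^{m-1}$, so that $\tr(\chi_A)=\tr(A)$. The standard basis of $F^r$ is
$\eps_1,\dots,\eps_r$. A vector $c\in F^r$ is \emph{cyclic} for $A\in M_r(F)$ if
the vectors $A^jc$, $j\geq 0$, span $F^r$.

\subsection{Three lemmas}

The first lemma says that, in the presence of a cyclic vector, one row controls
the characteristic polynomial.

\begin{lem}\label{border}
Let $r\geq 1$, let $c$ be cyclic for $A\in M_r(F)$, and let $a\in F$. If $f$ is
monic of degree $r+1$ and $\tr(f)=a+\tr(A)$, then for some row $\rho$ the
conjugate matrices
$$
\begin{pmatrix} a&\rho\\ c&A\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix} A&c\\ \rho&a\end{pmatrix}
$$
have characteristic polynomial $f$.
\end{lem}

\begin{proof}
The characteristic polynomial is $(t-a)\chi_A(t)-\Phi(\rho)$, where
$$
\Phi(\rho)=\rho\,\adj(tI-A)\,c=\chi_A(t)\sum_{j\geq 0}(\rho A^jc)\,t^{-j-1},
$$
the last expression being a formal Laurent series in $t^{-1}$. The map $\Phi$ is
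linear, from rows of length $r$ to polynomials of degree less than $r$. It is
injective because $c$ is cyclic, and so it is bijective. By the trace condition,
$(t-a)\chi_A-f$ has degree less than $r$. Hence it equals $\Phi(\rho)$ for some
$\rho$.
\end{proof}

The second lemma is the splitting into opposite Hessenberg matrices.

\begin{lem}\label{split}
Let $r\geq 1$, $Z\in M_r(F)$ and $\tau\in F$. We can write $Z=A+B$ with
$\tr(A)=\tau$, so that $\eps_1$ is cyclic for $A$ and $\eps_r$ is cyclic for
$B$. If $Z$ is upper triangular, then $\eps_1$ is cyclic for this $B$ as well.
\end{lem}

\begin{proof}
Write $Z=Z^++Z^-$, with $Z^+$ strictly upper triangular and $Z^-$ lower
triangular. Let $J$ have entries $1$ just below the diagonal, $-1$ just above
it, $\tau$ in position $(1,1)$, and $0$ elsewhere. Put
$$
A=Z^++J,\qquad B=Z^--J.
$$
Then $\tr(A)=\tau$, and
$$
A\eps_j\in \eps_{j+1}+\spn(\eps_1,\dots,\eps_j)\quad (j<r),\qquad
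B\eps_j\in \eps_{j-1}+\spn(\eps_j,\dots,\eps_r)\quad (j>1).
$$
So $\eps_1$ is cyclic for $A$ and $\eps_r$ is cyclic for $B$. If $Z$ is upper
triangular, then $Z^-$ is diagonal, and
$B\eps_j\in-\eps_{j+1}+\spn(\eps_1,\dots,\eps_j)$ for $j<r$. So $\eps_1$ is
cyclic for $B$.
\end{proof}

The third lemma chooses a basis to which the second applies. Recall that for
every nonscalar $z$ there is a vector $v$ with $v$ and $zv$ linearly
independent.

\begin{lem}\label{basis}
Let $n\geq 3$ and $r=n-2$. Every nonscalar $z\in M_n(F)$ is conjugate to a
matrix
\begin{equation}\label{form}
\begin{pmatrix} 0&\rho_0&b\\ \eps_1&Z&d\\ 0&\sigma_0&a\end{pmatrix},
\end{equation}
with diagonal blocks of sizes $1,r,1$, in which either
\begin{enumerate}[(i)]
\item $d=\eps_r$, or
\item $Z$ is upper triangular and $d$ is a nonzero multiple of $\eps_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose independent vectors $e_1$ and $e_2=ze_1$, and let $U$ be their span. In
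any basis $e_1,e_2,\dots,e_n$ extending them, $z$ has the shape \eqref{form}.

If $e_1,e_2,w,zw$ are independent for some $w$, take a basis with $e_{n-1}=zw$
and $e_n=w$. Then (i) holds.

Otherwise $zw\in U+Fw$ for every $w\notin U$. In any basis extending $e_1,e_2$
we then have
$$
ze_j\in U+Fe_j\quad (j\geq 3),\qquad ze_2=z(e_2+e_n)-ze_n\in U+Fe_n.
$$
Thus $Z$ is upper triangular and $d\in F\eps_1$. If $d=0$, replace $e_n$ by
$e_n+e_1$. This adds $e_2$ to $ze_n$ and preserves $\spn(e_1,e_n)$, so $d$
becomes $\eps_1$. Then (ii) holds.
\end{proof}

\subsection{The decomposition}

\begin{thm}\label{decompthm}
Let $z\in M_n(F)$ be nonscalar. Let $\lambda\in F$, and let $f,g\in F[t]$ be
monic of degree $n-1$, with
$$
\tr(z)=\lambda+\tr(f)+\tr(g).
$$
Then $z=x+y$ for some $x,y\in M_n(F)$ with $\chi_x=(t-\lambda)f$ and
$\chi_y=tg$.
\end{thm}

\begin{proof}
We may replace $z$ by a conjugate. If $n=2$, write $f=t-\alpha$ and $g=t-\beta$.
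In a basis of the form $v,\,zv-\alpha v$, we have
$$
z=\begin{pmatrix}\alpha&b\\ 1&\lambda+\beta\end{pmatrix}
=\begin{pmatrix}\alpha&0\\ 1&\lambda\end{pmatrix}
+\begin{pmatrix}0&b\\ 0&\beta\end{pmatrix}
$$
for some $b$, as required.

If $n\geq 3$, take $z$ as in Lemma~\ref{basis}, and write $Z=A+B$ as in
Lemma~\ref{split} with $\tau=\tr(f)$. Then $\eps_1$ is cyclic for $A$, and $d$
is cyclic for $B$ in both cases (i) and (ii). Moreover $\tr(A)=\tr(f)$ and
$\tr(B)+a-\lambda=\tr(g)$. By Lemma~\ref{border} there are rows $\rho$ and
$\sigma$ such that
$$
\begin{pmatrix}0&\rho\\ \eps_1&A\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}B&d\\ \sigma&a-\lambda\end{pmatrix}
$$
have characteristic polynomials $f$ and $g$, respectively. Now
$$
z=\begin{pmatrix}0&\rho&0\\ \eps_1&A&0\\ 0&\sigma_0-\sigma&\lambda\end{pmatrix}
+\begin{pmatrix}0&\rho_0-\rho&b\\ 0&B&d\\ 0&\sigma&a-\lambda\end{pmatrix}.
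$$
Call the summands $x$ and $y$. Expanding $\det(tI-x)$ along the last column gives
$(t-\lambda)f$, and expanding $\det(tI-y)$ along the first column gives $tg$.
\end{proof}

\section{Sums of two powers in a finite field}\label{fields}

Let $E$ be a field with $Q$ elements. Let $H$ be the group of $k$th powers in
$E^\times$, and put $h=\#H$. Then $h\geq (Q-1)/k$.

\begin{lem}\label{count}
Each $\gamma\in E^\times$ has at least $h^2/Q-\sqrt Q$ representations
$\gamma=\alpha+\beta$ with $(\alpha,\beta)\in H^2$.
\end{lem}

\begin{proof}
For $(\ell,s)\in E^2$, let $R(\ell,s)$ be the number of points
$(\alpha,\beta)\in H^2$ on the line $\alpha+\ell\beta=s$. Each point lies on $Q$
of these $Q^2$ lines, and two distinct points lie together on at most one. Hence
$\sum R=Qh^2$ and $\sum R^2\leq Qh^2+h^4$, which gives
$$
\sum_{(\ell,s)\in E^2}\Bigl(R(\ell,s)-\frac{h^2}{Q}\Bigr)^2
=\sum R^2-h^4\leq Qh^2.
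$$
For $\ell,u\in H$, the bijection $(\alpha,\beta)\mapsto(\alpha/u,\ell\beta/u)$
of $H^2$ shows that $R(\ell,\gamma u)=R(1,\gamma)$. So $h^2$ terms of the sum on
the left equal $(R(1,\gamma)-h^2/Q)^2$, and this number is at most $Q$.
\end{proof}

\begin{prop}\label{generators}
If $Q\geq 36k^4$, then each $\gamma\in E^\times$ is a sum of two $k$th powers
$\alpha,\beta\notin\{0,1\}$, neither of which lies in a proper subfield of $E$.
\end{prop}

\begin{proof}
Let $S$ be the union of $\{0,1\}$ and all proper subfields of $E$. The orders of
these subfields are distinct powers of one prime, each at most $\sqrt Q$, so
$\#S\leq 2\sqrt Q$. (If there is no proper subfield, then $\#S=2$.) Thus at most
$4\sqrt Q$ representations $\gamma=\alpha+\beta$ have a summand in $S$. Since
$\sqrt Q\geq 6k^2$, the number of representations given by Lemma~\ref{count} is
at least
$$
\frac{h^2}{Q}-\sqrt Q>\frac{Q-2}{k^2}-\sqrt Q\geq 5\sqrt Q-2>4\sqrt Q.
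\qedhere
$$
\end{proof}

\section{Main Theorem}\label{main}

For a finite extension $E$ of $\F_q$ with a fixed basis, let $M_u$ be the matrix
of multiplication by $u\in E$. The map $u\mapsto M_u$ is a homomorphism of
$\F_q$-algebras, and $\tr(M_u)=\tr_{E/\F_q}(u)$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Put $m=\max\{1,n-1\}$. We first check that $q^m\geq 36k^4$. If not, then
$q^n\leq q^{2m}<(4k)^8=D_k$. This forces $n\leq L_k$, and so
$q^{n^2}<D_k^{L_k}=C_k$, contrary to the hypothesis. From now on we use only the
inequality $q^m\geq 36k^4$. Let $z\in M_n(\F_q)$.

Suppose that $z=aI$ is scalar, which includes the case $n=1$. We may assume that
$a\neq 0$. Proposition~\ref{generators} gives $a=u^k+w^k$ in $\F_{q^n}$, and
then $z=M_u^k+M_w^k$.

Suppose that $z$ is nonscalar. Then $n\geq 2$, and we take
$E=\F_{q^{n-1}}=\F_{q^m}$. Choose $\lambda\in\{0,1\}$ different from $\tr(z)$.
Since the field trace is surjective, some $\gamma\in E$ has
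$\tr_{E/\F_q}(\gamma)=\tr(z)-\lambda$, and this $\gamma$ is nonzero. Write
$\gamma=\alpha+\beta$ as in Proposition~\ref{generators}, with $\alpha=u^k$ and
$\beta=w^k$. Let $f$ and $g$ be the characteristic polynomials of $M_\alpha$ and
$M_\beta$. They have degree $n-1$, and
$$
\tr(f)+\tr(g)=\tr_{E/\F_q}(\alpha+\beta)=\tr(z)-\lambda.
$$
By Theorem~\ref{decompthm}, $z=x+y$ with $\chi_x=(t-\lambda)f$ and $\chi_y=tg$.

Each of $\alpha$ and $\beta$ generates $E$ over $\F_q$, so $f$ and $g$ are
irreducible. Also $f\neq t-\lambda$ and $g\neq t$, because
$\alpha,\beta\notin\{0,1\}$. Hence $\chi_x$ and $\chi_y$ are squarefree.
Matrices with the same squarefree characteristic polynomial are conjugate, so
$x$ and $y$ are conjugate to
$$
\diag(\lambda,M_\alpha)=\diag(\lambda,M_u)^k
\qquad\text{and}\qquad
\diag(0,M_\beta)=\diag(0,M_w)^k,
$$
respectively. Therefore $x$ and $y$ are $k$th powers.
\end{proof}

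\end{document}
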